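# RADIATION FROM A DISPERSIVE MIRROR ON AN ARBITRARY ASYMPTOTICALLY INERTIAL TRAJECTORY: EXACT TOTALS AND A UNIVERSAL BOUND ON THE NUMBER OF PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the total particle number and the total energy-momentum emitted by the dispersive mirror of Barton and Calogeracos, exactly in the coupling $\gamma$ and in the velocity. The mirror moves uniformly outside a finite interval, within which its velocity need not be continuous. If it starts and ends at rest, we prove that it creates on average at most $2\gamma\delta$ particles, where $\delta$ is the time lost by its clock relative to the laboratory. The bound holds at any speed and acceleration, and is optimal apart from the numerical factor. We also determine, up to constant factors, the largest yield of a long motion of given proper duration and given $\delta$. For the energy we obtain a covariant formula and a necessary and sufficient condition for finiteness. A dispersive mirror can emit arbitrarily many times the energy of a perfect mirror on the same trajectory.

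## 1. Introduction

Radiation from a perfect mirror in one space dimension has been studied in detail since Fulling and Davies (1976). Calogeracos (2001), following Walker (1985), showed that $|\beta(\omega,\omega')|^2$ falls as $\omega'^{-5}$ on asymptotically inertial trajectories with continuous velocity and discontinuous acceleration. The emitted energy obeys a Larmor formula (see Zhakenuly et al. (2021)) and diverges if the velocity jumps (see Neto et al. (2026) for cavities). Good, Ievlev and Zholdasbay (2026) have obtained exact particle counts. These grow linearly with the peak rapidity for a class of trajectories, and quadratically in one example.

Less is known about dispersive mirrors. Jaekel and Reynaud (1992) and Barton and Calogeracos (1995) expand in the motion, while Fosco, Giraldo and Mazzitelli (2017) expand in the coupling. Calogeracos (2001) set up the relativistic mode equations, and cautioned that a finite coupling need not remove ultraviolet divergences. The work closest to ours is that of Nicolaevici (2001), who found the exact modes, the two-point function and the local energy flux for sufficiently smooth trajectories. Haro and Elizalde (2008) and Nicolaevici (2009) studied the amplitudes for trajectories that imitate gravitational collapse. We know of no exact evaluation of the total particle number for a general trajectory, and of no bound on it that is independent of the acceleration. Our aim is to supply both, and to decide when the totals diverge.

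In section 2 we recall the modes. In section 3 we obtain the amplitudes, extend the $\omega'^{-5}$ law to dispersive mirrors, and sum over the *in* frequencies. In section 4 we evaluate the particle number $N$ for a mirror that starts and ends at rest, and prove our main result:

$$N\le 2\gamma\delta,\qquad \delta=\int dt\left(1-\sqrt{1-(dz/dt)^2}\right).\tag{1}$$

In particular no such motion creates more than $2\gamma$ particles per unit laboratory time. We then show in what sense (1) is optimal. In section 5 we treat the energy and momentum. Appendix A contains the geometrical facts that we need.

## 2. The normal modes

### 2.1 The solution in proper time

The action is $\frac12\int dt\,dz\,(\partial\Phi)^2-\gamma\int d\tau\,\Phi^2$, with $\gamma>0$ and $\hbar=c=1$. Put $u=t-z$, $v=t+z$. We describe the trajectory by its rapidity $\eta$ as a function of proper time:

$$\dot u=e^{-\eta(\tau)},\qquad \dot v=e^{\eta(\tau)}.\tag{2}$$

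We assume only that $\eta$ is bounded and measurable, and equals a constant $\eta_i$ for $\tau<0$ and a constant $\eta_f$ for $\tau>T$. The letters $a,b$ stand for either $u$ or $v$.

Regard the incoming waves $f_u(u),f_v(v)$ as functions of $\tau$ on the trajectory. Continuity of $\Phi$ requires the outgoing waves to be $f_u-S$ and $f_v-S$, with a common function $S$. The normal derivative must jump by $2\gamma\Phi$, which gives

$$\dot S=\gamma\Phi=\gamma(f_u+f_v-S).\tag{3}$$

Let $\xi,\xi'$ be independent positive variables, each with probability density $\gamma e^{-\gamma\xi}$, and let $\langle\cdot\rangle$ denote the average over them. The retarded solution of (3) is $S=\langle(f_u+f_v)(\tau-\xi)\rangle$. The field on the mirror is therefore

$$\Phi=D(f_u+f_v),\qquad Df(\tau)\equiv f(\tau)-\langle f(\tau-\xi)\rangle.\tag{4}$$

This is the solution of Nicolaevici (2001). The operator $D$ multiplies $e^{-i\nu\tau}$ by the static transmission amplitude $\nu/(\nu+i\gamma)$.

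### 2.2 The chord function

For two points on the trajectory write $r=\tau-\sigma$ and $\Delta a=a(\tau)-a(\sigma)$. We define

$$s=\sqrt{\Delta u\,\Delta v},\qquad L(\tau,\sigma)=\ln\frac{s}{|r|}\ \ge 0.\tag{5}$$

Thus $L$ compares the proper time along the chord with that along the trajectory. For an interval $J=[\sigma,\tau]$ we also write $s(J)$ and $L(J)$. We introduce the double difference

$$\nabla F=F(\tau,\sigma)-F(\tau-\xi,\sigma)-F(\tau,\sigma-\xi')+F(\tau-\xi,\sigma-\xi'),$$

whose average is $D_\tau D_\sigma F$. We shall need

$$M(\tau,\sigma)=\langle\nabla L\rangle,\qquad
\kappa(r)=\langle\nabla\ln|r|\rangle=-\int_0^\infty\frac{\omega\cos\omega r}{\omega^2+\gamma^2}\,d\omega=-\frac12\left\langle\ln\left|1-\frac{\xi^2}{r^2}\right|\right\rangle.\tag{6}$$

The function $\kappa$ has a logarithmic singularity at the origin, is $O(r^{-2})$ at infinity, and has zero integral.

In estimates we set $\gamma=1$. Positive constants $C,c$ may depend on the trajectory, except in sections 4.2 and 4.3, where they are absolute.

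## 3. Radiation from a dispersive mirror accelerated for a finite time

### 3.1 The Bogolubov amplitudes

Take the *in* mode $e^{-i\omega'b}/\sqrt{4\pi\omega'}$. The coefficient of $e^{i\omega a}/\sqrt{4\pi\omega}$ in the outgoing wave follows from (3) and (4) after one integration by parts:

$$\beta_{ab}(\omega,\omega')=\frac{i\gamma\,I_{ab}}{2\pi\sqrt{\omega\omega'}},\qquad I_{ab}=\int d\tau\,e^{-i\omega a}\,De^{-i\omega'b}.\tag{7}$$

The spectrum in channel $a$ is $n_a(\omega)=\sum_b\int_0^\infty d\omega'|\beta_{ab}|^2$. The totals are $N=\sum_a\int n_a\,d\omega$ and $E_a=\int\omega\,n_a\,d\omega$.

The integral in (7) is oscillatory. Fix a smooth even function $\psi$ of compact support, nonincreasing on the positive axis and equal to 1 near the origin. Let $I^R_{ab}$ be the integral with the factor $\chi(\tau)=\psi(\tau/R)$ inserted, so that $I_{ab}=\lim_{R\to\infty}I^R_{ab}$.

For $\tau<0$, $De^{-i\omega'b}$ is the plane wave multiplied by the static transmission amplitude. For $\tau>T$ there is in addition a transient $A(\omega')e^{-\gamma\tau}$. Here $A=O(\omega')$ at small $\omega'$. Also $A$ is square integrable, because $\langle e^{-i\omega'b(T-\xi)}\rangle$ is the Fourier transform of a square integrable function of $b$. Integrating by parts on the two inertial portions we get, for large $R$,

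$$|I_{ab}-I^R_{ab}|\le\frac{C\min(\omega',1)}{R(\omega+\omega')^2}+\frac{Ce^{-cR}|A(\omega')|}{1+\omega}.\tag{8}$$

We first examine large $\omega'$. Suppose for this purpose that $\eta$ is continuous and piecewise smooth, the proper acceleration having jumps $[\dot\eta]_j$ at finitely many points $\tau_j$. Transposing $D$ gives

$$I_{ab}=\int db\,\frac{q}{\dot b}\,e^{-i\omega'b},\qquad q(\tau)=e^{-i\omega a(\tau)}-\langle e^{-i\omega a(\tau+\xi)}\rangle,$$

where $q$ is continuously differentiable. Two integrations by parts yield

$$I_{ab}=\pm\frac1{\omega'^2}\sum_j\frac{q(\tau_j)\,[\dot\eta]_j}{\dot b(\tau_j)^2}\,e^{-i\omega'b(\tau_j)}+O(\omega'^{-3}),\tag{9}$$

with the upper sign for $b=v$. Hence the $\omega'^{-5}$ law for $|\beta|^2$ holds at every coupling. For the truncated trajectory $z=-\ln\cosh t$ of Calogeracos (2001) the leading term is present, since the acceleration jumps at $T$ and $q(T)\ne0$.

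We next examine small frequencies, for a general trajectory with $\eta_i=0$. As $\epsilon\to0$, the interval $[0,T]$ and the transient contribute $O(\epsilon)$ to $I_{uv}(\epsilon\omega,\epsilon\omega')$. Therefore

$$\gamma I_{uv}(\epsilon\omega,\epsilon\omega')\to\frac{\omega'}{\omega+\omega'}-\frac{\omega'}{\omega e^{-2\eta_f}+\omega'},$$

locally uniformly. The measure $d\omega\,d\omega'/\omega\omega'$ is scale invariant, so soft quanta make $N$ infinite whenever $\eta_f\ne\eta_i$. We shall see that this is the only way in which $N$ can diverge.

### 3.2 The sum over the *in* modes

For real $n\ge1$ put $\varphi_n(\omega)=\psi(\omega/n)-\psi(n\omega)$. For $\omega>0$ this cutoff increases to 1 with $n$. Define the rapidly decreasing function

$$w_n(x)=\int_0^\infty\frac{d\omega}{4\pi\omega}\,\varphi_n(\omega)e^{-i\omega x}.$$

Integration by parts shows that $|w_n^{(j)}(x)|\le C|x|^{-j}$ for $j=1,2,3$, uniformly in $n$, and that $w_n'(x)\to-1/4\pi x$. It follows that

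$$X_n\equiv w_n(\Delta u)+w_n(\Delta v)-2w_n(r)\to-\frac{L}{2\pi},\qquad |X_n|\le C\sum_a\left|\ln\frac{\Delta a}{r}\right|.\tag{10}$$

The functions $K_n=2D_\tau D_\sigma w_n(r)$ are uniformly $O(r^{-2})$, by two further integrations by parts. They converge in mean square to

$$K(r)=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega e^{-i\omega r}}{\omega^2+\gamma^2}=-\frac{\kappa(r)}{2\pi}-\frac i4\,\mathrm{sgn}(r)\,e^{-\gamma|r|}.\tag{11}$$

Now integrate $\sum_b|I^R_{ab}|^2$ against $\varphi_n(\omega')\,d\omega'/4\pi\omega'$. The result is $\iint\chi(\tau)\chi(\sigma)e^{-i\omega\Delta a}(K_n+D_\tau D_\sigma X_n)$. We let $n\to\infty$ and then $R\to\infty$, obtaining

$$n_a(\omega)=\frac{\gamma^2}{\pi\omega}\lim_{R\to\infty}\iint d\tau\,d\sigma\,\chi(\tau)\chi(\sigma)\,e^{-i\omega\Delta a}\left[K(r)-\frac{M}{2\pi}\right].\tag{12}$$

By (8) the limit is uniform on compact sets of positive $\omega$. We may thus integrate against $\varphi_n(\omega)$ or $\omega\varphi_n(\omega)$. This replaces $e^{-i\omega\Delta a}/4\pi\omega$ by $g(\Delta a)$, with $g=w_n$ or $g=iw_n'$ respectively.

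To remove $\chi$ we subtract a term whose limit is zero. Let $\lambda(\tau')$ be either $1$ or $\dot a(\tau')$, and let $\bar g$ be the mean of $g(\lambda(\tau')r)$ over $\tau'$ between $\sigma$ and $\tau$. Then

$$\iint\chi\chi\,\bar gK=\int d\tau'\!\int dr\,g(\lambda r)K(r)\int_0^1d\theta\,\chi(\tau'+\theta r)\,\chi(\tau'+\theta r-r).$$

The $\theta$ integral has no term linear in $r$. It equals $\chi(\tau')^2$ plus a remainder whose absolute integral over $\tau'$ is $O(r^2/R)$. Moreover $\int dr\,g(\lambda r)K(r)=0$, since both factors contain only positive frequencies. The expression therefore tends to zero, and

$$\int d\omega\,\varphi_n\,\omega^jn_a=4\gamma^2\iint d\tau\,d\sigma\left\{[g(\Delta a)-\bar g]\,K-g(\Delta a)\frac{M}{2\pi}\right\},\tag{13}$$

where $j=0$ for $g=w_n$ and $j=1$ for $g=iw_n'$. We use $\lambda=1$ only when $\eta_i=\eta_f=0$. With either choice the square bracket vanishes unless the interval between $\sigma$ and $\tau$ meets $[0,T]$. This and (A6) make (13) absolutely convergent.

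## 4. The total number of particles

Throughout this section $\eta_i=\eta_f=0$, so that $\delta=\int(\cosh\eta-1)\,d\tau$.

### 4.1 The exact expression

We sum (13) over $a$, with $j=0$ and $\lambda=1$. In the term $2w_n(r)M$ we transpose both operators $D$, which (A3) permits. This gives

$$\sum_a\int d\omega\,\varphi_nn_a=4\gamma^2\iint\left\{X_nK-\frac{X_nM}{2\pi}-\frac{LK_n}{2\pi}\right\}.$$

Put $\varrho=1+|\tau|+|\sigma|$. The difference $\Delta a-r$ is bounded, and vanishes unless the interval meets $[0,T]$. Hence (10) gives $|X_n|\le C/\varrho$ on such intervals, and $X_n=0$ elsewhere. Since $K$ is integrable and $M=O(\varrho^{-2})$, dominated convergence applies to the first two terms. The third converges by (A3), because $K_n\to K$ in $L^1$. Only the real part of $K$ contributes, $L$ being symmetric. We conclude that

$$N=\frac{\gamma^2}{\pi^2}\iint d\tau\,d\sigma\;L\,(M+2\kappa)=\frac{\gamma^2}{\pi^2}\iint d\tau\,d\sigma\;\ln\frac{s}{|r|}\;D_\tau D_\sigma\ln(s|r|).\tag{14}$$

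The result is exact, and contains no derivative of the trajectory.

### 4.2 The universal bound

We now prove (1), with $\gamma=1$. The inequality $L^2\le\frac23(e^L-1)$ holds for $L\ge0$, the maximum of $L^2/(e^L-1)$ being $0.647\ldots$ From (A3), integrals over the position of an interval of fixed length therefore obey

$$\int\left(L+\tfrac12L^2\right)\le\delta,\qquad\int L^2\le\tfrac23\delta.\tag{15}$$

**The linear term.** The last form of $\kappa$ in (6) bounds the integral of its positive part:

$$\int\kappa_+\,dr\le-\int_{1/\sqrt2}^\infty\ln|1-x^{-2}|\,dx=2\ln(1+\sqrt2).$$

Hence $2\iint L\kappa\le4\ln(1+\sqrt2)\,\delta$.

**The quadratic term.** By symmetry $\iint LM=2\langle\iint_{\tau>\sigma}L\nabla L\rangle$. We fix $\xi,\xi'$ and decompose the half plane using the squares

$$Q_{p,k}=\{p<\sigma<p+k,\ \ p+2k<\tau<p+3k\}.$$

The integral over $p$ of the indicator of $Q_{p,k}$ is $(k-|r-2k|)_+$. Since $\int_0^\infty dk\,k^{-3}(k-|r-2k|)_+=1/r$, we have

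$$\iint_{\tau>\sigma}L\nabla L=\int_0^\infty dk\,Y(k),\qquad Y(k)=\frac1{k^3}\int dp\iint_{Q_{p,k}}rL\,\nabla L.\tag{16}$$

(i) Let $k<\xi$. We drop the two negative terms in $\nabla L$. The Schwarz inequality and (15) give $\int d\tau\,L\nabla L\le\frac43\delta$ at fixed $r$. As $\int dr\,r\,(k-|r-2k|)_+=2k^3$, we obtain $Y(k)\le\frac83\delta$. This range contributes at most $\frac83\xi\delta$ to (16).

(ii) Let $k>\xi$. The four points entering $\nabla$ now lie on the same side of the diagonal. By (A4), both $\nabla\ln s$ and $\nabla\ln r$ are nonnegative, so $\nabla L\le\nabla\ln s$. By (A2), $rL\le3kL(J_p)$ on $Q_{p,k}$, where $J_p=[p,p+3k]$. Thus

$$Y(k)\le\frac3{k^2}\int_0^\xi dx\int_0^{\xi'}dx'\int dp\;L(J_p)\,\mu(Q').\tag{17}$$

Here $\mu$ is the measure (A4), and $Q'$ is $Q_{p,k}$ displaced by $-x$ in $\tau$ and by $-x'$ in $\sigma$.

The two sides of $Q'$ span an interval $J_p'$ of length $3k-x+x'$, and leave a gap of length $k-x+x'$. The ratio of these lengths is at most $y=(3\xi-x)/(\xi-x)$. Since $y\ge3$, inequality (A5) gives

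$$\mu(Q')\le L(J_p')+\ln\frac{y+y^{-1}}2\le L(J_p')+\ln\frac{5y}9.$$

The mean of $\ln(5y/9)$ over $0<x<\xi$ is $\ell=\ln(15/4)>1$. By (15),

$$\int dp\left[\ell L(J_p)+L(J_p)L(J_p')\right]\le\ell\int dp\left[L(J_p)+\tfrac12L(J_p)^2\right]+\tfrac12\int dp\,L(J_p')^2\le\left(\ell+\tfrac13\right)\delta.$$

Hence $Y(k)\le(3\ell+1)\xi\xi'\delta/k^2$. This range contributes at most $(3\ell+1)\xi'\delta$ to (16).

Averaging over $\xi,\xi'$ and collecting terms, we find

$$\pi^2N\le\left[4\ln(1+\sqrt2)+\frac{22}3+6\ln\frac{15}4\right]\delta<18.8\,\delta<2\pi^2\delta$$

for $\delta>0$, which proves (1).

Together with section 3.1, this shows that *$N$ is finite if and only if the initial and final velocities are equal.* Finiteness of $N$ is the condition of Shale (1962) for the *in* and *out* representations to be unitarily equivalent. No analogue of (1) exists for a perfect mirror, since shrinking its trajectory reduces $\delta$ and leaves $N$ unchanged.

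### 4.3 On the largest possible yield

Consider first a slow motion, $|\eta|\le\Theta\le1$. By (A3) and (A6) the quadratic term in (14) is $O(\Theta\delta)$. By (A1), $L(J)$ is half the variance of $\eta$ on $J$, with relative error $O(\Theta^2)$. At fixed length $r$, the integral of this variance over position is

$$V(r)=\int\frac{d\Omega}{2\pi}\,|\hat\eta(\Omega)|^2\left[1-\frac{\sin^2(\Omega r/2)}{(\Omega r/2)^2}\right].$$

We insert this in (14) and use the Fourier form of $\kappa$. Uniformly in $T$,

$$N=\gamma\int\frac{d\Omega}{4\pi}\,|\hat\eta|^2F\!\left(\frac{|\Omega|}\gamma\right)+O(\Theta\gamma\delta),\qquad F(x)=\frac4{\pi x^2}\int_0^x\frac{y(x-y)}{1+y^2}\,dy.\tag{18}$$

The leading term is the usual nonrelativistic one. We have $\delta=(1+O(\Theta^2))\int d\Omega\,|\hat\eta|^2/4\pi$, and

$$F(3)=\frac4{9\pi}\left(\frac32\ln10-3+\arctan3\right)=0.2409\ldots$$

Hence the wave train $\eta=\Theta\sin3\gamma\tau$, $0<\tau<T$, has $N>0.24\gamma\delta$ for all sufficiently small $\Theta$ and large $\gamma T$. Such trains realize every $\delta>0$. *The best constant in (1) lies between $0.24$ and $2$.*

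If the proper duration is limited as well, (1) can be sharpened. Let $N_{\max}(T,\delta)$ be the supremum of $N$ over motions with proper duration at most $T$ and time lag at most $\delta$. We claim that, whenever $\gamma T$ exceeds an absolute constant,

$$c\,\gamma T\,h(\delta/T)\le N_{\max}\le C\,\gamma T\,h(\delta/T),\qquad h(x)=\ln(1+x)+\tfrac12\ln^2(1+x).\tag{19}$$

**The upper bound.** The function $h$ is concave and $h(x)\le x$. At fixed length $r$, $L$ vanishes outside a set of positions of measure $T+r$. Jensen's inequality and (A3) therefore give

$$\int\left(L+\tfrac12L^2\right)\le(T+r)\,h(\delta/T),\qquad\int L\le(T+r)\ln\left(1+\frac{\delta}{T+r}\right).\tag{20}$$

We repeat section 4.2, using the first of these in place of (15), for the linear term with $|r|\le T$ and for (16) with $k\le2(T+\xi)$. All lengths involved are at most $C(1+\xi+\xi')T$. These terms thus total at most $CTh(\delta/T)$.

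For $k>2(T+\xi)$ the gap of $Q'$ is longer than $T+k/2$. The mirror is then at rest throughout one side of $Q'$, of length $k$, and for a time at least $k/2$ in the gap. Adjoining that side to the gap at most triples $\Delta u$ and $\Delta v$. By the cross ratio formula in Appendix A, $\mu(Q')\le\ln3$. We insert this in (17), recall that $\kappa=O(r^{-2})$, and use the second of (20). The remaining terms are at most

$$C\int_T^\infty\frac{dr}r\ln\left(1+\frac\delta r\right)\le C\,h(\delta/T).$$

**The lower bound.** Take a zigzag of $m=\lfloor T\rfloor$ legs of unit proper length, with rapidities alternately $\pm\Theta$, where $\cosh\Theta=1+\delta/T$. Suppose $\Theta\ge1$. Let $e_j$ be the indicator of leg $j$, and put $B=\sum_je_j(\tau)e_j(\sigma)$.

For points on the same leg $L=0$. For points on different legs, (A1) gives $e^{2L}=1+4\theta(1-\theta)\sinh^2\Theta$, where $\theta$ is the fraction of the interval with positive rapidity. Hence

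$$\Theta+\tfrac12\ln[\theta(1-\theta)]\le L\le\Theta.$$

The integral of $|L-\Theta(1-B)|$ over any unit square in $[0,m]^2$ is therefore bounded by an absolute constant.

By (A4), the integrand $L\nabla\ln(s|r|)$ of (14) is nonnegative outside the strip $|r|\le1+\xi+\xi'$. We discard that region, where $\nabla B$ also vanishes. Inside the strip we drop the term $2L\nabla\ln|r|$ and replace $L$ by $\Theta(1-B)$. The error is $O(m\Theta)$ along the zigzag and $O(\Theta^2)$ near its two ends, with coefficients polynomial in $\xi,\xi'$. Since $\iint\nabla B=0$,

$$\pi^2N\ge\Theta^2\sum_{i,j}\left(\int e_i\,De_j\,d\tau\right)^2-C(m\Theta+\Theta^2).$$

The diagonal terms sum to $m(1-e^{-1})^2$. This proves the lower bound when $m$ and $\Theta$ exceed absolute constants. In the remaining case $\delta/T$ is bounded. The wave train with squared amplitude a small multiple of $\delta/T$ then gives $N\ge c\delta\ge cTh(\delta/T)$. This completes the proof of (19).

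The same argument shows that, for rapidities limited to a large value $\Theta$, the greatest possible yield is of order $\gamma T\Theta^2$.

## 5. The emitted energy and momentum

### 5.1 The exact expression

We again allow $\eta_f\ne\eta_i$. We shall show that *the emitted energy is finite if and only if*

$$\iint_{|\tau-\sigma|<1/\gamma}d\tau\,d\sigma\,\frac{[\eta(\tau)-\eta(\sigma)]^2}{|\tau-\sigma|}<\infty,\tag{21}$$

*and that the emitted energy-momentum is then*

$$P^\mu=\frac{\gamma^2}\pi\left[\iint_{\tau>\sigma}d\tau\,d\sigma\,e^{-\gamma r}\,\Delta x^\mu\left(\frac1{r^2}-\frac1{s^2}\right)+\int d\tau\,\dot x^\mu\,W(\tau)\right],\tag{22}$$

*where*

$$W(\tau)=2\langle L(\tau,\tau-\xi)\rangle-\langle L(\tau-\xi,\tau-\xi')\rangle.$$

The quantity $W/2\pi$ is the mean square field on the mirror less its inertial value; compare the mass shift of Nicolaevici (1999). For smooth trajectories one could also obtain $P^\mu$ by integrating the flux of Nicolaevici (2001). The derivation below needs no smoothness.

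**Sufficiency.** Let $V(r)$ again be the integral over position of the variance of $\eta$ on an interval of length $r$:

$$V(r)=\frac1{r^2}\int_0^rdy\,(r-y)\int d\tau\,[\eta(\tau+y)-\eta(\tau)]^2.$$

Thus $V(r)\le C(1+r)$, and (21) is equivalent to $\int_0^1V\,dr/r<\infty$. We use (13) with $a=u$, $\lambda=\dot u$ and $g=iw_n'$. Notice that

$$\mathrm{Im}\,g\to-\frac1{4\pi x},\qquad \mathrm{Re}\,g=n\,G(nx)-\frac1nG\!\left(\frac xn\right),$$

where $G(x)=\int_0^\infty\psi(\omega)\cos\omega x\,d\omega/4\pi$ is rapidly decreasing and has integral $1/4$. There are three contributions.

(i) In the term containing $M$ only $\mathrm{Re}\,g$ survives, by symmetry. Its second part contributes $O(n^{-1}\ln n)$, by (A6). Its first part is an approximate delta function in $\Delta u$. At every Lebesgue point $\tau$ of $\eta$ we have $L\to0$ and $M\to-W(\tau)$ as $\sigma\to\tau$. By (A6) and dominated convergence, this term tends to $(\gamma^2/2\pi)\int\dot v\,W\,d\tau$.

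(ii) Since $\Delta u$ is the mean of $\dot u\,r$, the first order Taylor term cancels in $g(\Delta u)-\bar g$. This difference is thus at most $Cr^2\max|g''|$ times the variance of $\eta$ on the interval, the maximum being over arguments comparable to $r$. The same holds for the real and imaginary parts separately.

Because $|g''(x)|\le C|x|^{-3}$, condition (21) allows dominated convergence in the product of the imaginary parts of $g$ and $K$. The mean of $1/\dot u$ is $\Delta v/r$, so by (11) the limit is

$$\frac{\gamma^2}{2\pi}\iint_{\tau>\sigma}e^{-\gamma r}\left(\frac{\Delta v}{r^2}-\frac1{\Delta u}\right).$$

(iii) The same Taylor estimate bounds the product of the real parts by

$$C\int_0^\infty\frac{dr}r\,V(r)\,|\kappa(r)|\,[H(nr)+H(r/n)],\qquad H(y)=\frac{y^3}{(1+y)^6}.$$

The term $H(r/n)$ contributes $O(1/n)$, as does the range $r>1$. The remainder is at most $C\varepsilon(n)\ln n$, where

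$$\varepsilon(n)=\int_0^1\frac{dr}r\,V(r)\,H(nr)\,(1+|\ln nr|).$$

Condition (21) gives $\int^\infty\varepsilon(n)\,dn/n<\infty$. Hence $\varepsilon(n)\ln n\to0$ along some sequence $n\to\infty$. A sequence suffices, since the left side of (13) is monotone in $n$.

Adding the three contributions we obtain

$$E_u=\frac{\gamma^2}{2\pi}\left[\iint_{\tau>\sigma}e^{-\gamma r}\,\Delta v\left(\frac1{r^2}-\frac1{s^2}\right)+\int\dot v\,W\,d\tau\right].\tag{23}$$

Interchanging $u$ and $v$ gives $E_v$. Since $P^0=E_u+E_v$ and $P^1=E_u-E_v$, this is (22).

**Necessity.** Fix a large $R$. By (8), $I_{uu}-I_{uu}^R$ is square integrable over $\omega>0$, $\omega'>1$. The part of $I^R_{uu}$ that comes from the average in $D$ is also square integrable. It is the double Fourier transform, in $u(\tau)$ and $u(\sigma)$, of the square integrable function $\chi(\tau)e^{-r}/\dot u(\tau)\dot u(\sigma)$ restricted to $r>0$.

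What remains is $\hat f(\omega+\omega')$, where $f=\chi e^\eta$ is regarded as a function of $u$. By (7), finite energy requires

$$\int_1^\infty\frac{d\omega'}{\omega'}\int_0^\infty d\omega\,|\hat f(\omega+\omega')|^2=\int_1^\infty d\Omega\,|\hat f(\Omega)|^2\ln\Omega<\infty.$$

Now $\int_0^1(1-\cos\Omega x)\,dx/x=\ln\Omega+O(1)$. By Plancherel's theorem, $f$ therefore satisfies (21) in the variable $u$. Since $\eta$ is bounded, $\eta$ satisfies (21) in the variable $\tau$. This completes the proof.

Condition (21) holds whenever $\eta$ has bounded variation or is Hölder continuous. It fails for the continuous function $\sin\tau\sum_{j\ge1}j^{-2}\cos(2^{j^4}\tau)$ on $[0,2\pi]$. Continuity of the velocity is thus neither necessary nor sufficient for finite energy.

As a check, take $\eta$ smooth and let $\gamma\to\infty$. Then $L\simeq\dot\eta^2r^2/24$ and $W\simeq\dot\eta^2/12\gamma^2$. The two terms of (22) contribute equally, and we recover the Larmor formula of the perfect mirror:

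$$P^\mu_\infty=\frac1{6\pi}\int\dot\eta^2\,\dot x^\mu\,d\tau.\tag{24}$$

### 5.2 Two illustrations

**A sudden change of velocity.** Let the two-velocity jump from $U_i^\mu$ to $U_f^\mu$ at $\tau=0$, the rapidity changing by $\zeta$. If a fraction $\theta$ of an interval lies after the jump, then

$$\frac{s^2}{r^2}=(1-\theta+\theta e^\zeta)(1-\theta+\theta e^{-\zeta}).$$

Hence $\int_0^1d\theta\,r^2/s^2=\zeta/\sinh\zeta$ and $\int_0^1d\theta\,2L=\zeta\coth(\zeta/2)-2$. Also $W=0$ for $\tau<0$. Since $|\xi-\xi'|$ is distributed like $\xi$, we have $\int W\,d\tau=\int\langle L(\tau,\tau-\xi)\rangle\,d\tau$. Formula (22) becomes

$$P^\mu=\frac\gamma{2\pi}\left[(U_i^\mu+U_f^\mu)\left(1-\frac\zeta{\sinh\zeta}\right)+U_f^\mu\left(\zeta\coth\frac\zeta2-2\right)\right].\tag{25}$$

The energy is finite, and its divergence in the perfect mirror limit is exactly linear in $\gamma$.

**A comparison with the perfect mirror.** In (18), transparency can only reduce the emission. Enhancements are known for mirrors with an additional $\delta'$ coupling (Silva, Braga and Alves (2016)). We now show that, for relativistic motion, *the present mirror can emit arbitrarily many times the energy (24), even if it starts and ends at rest.*

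Fix $\gamma$. Take $e^\eta=\epsilon+(1-\epsilon)\tau^2$ for $|\tau|\le1$, and $\eta=0$ otherwise. The perfect mirror emits to the right the energy

$$\frac1{12\pi}\int\dot\eta^2e^\eta\,d\tau\le\frac2{3\pi}.$$

As $\epsilon\to0$, the increment $\Delta u$ across $\tau=0$ grows as $\pi/\sqrt\epsilon$. The ratio $L/\ln(1/\epsilon)$ stays bounded. It tends to $1/4$ if $\tau\sigma<0$ and to zero if $\tau\sigma>0$. Consequently $W/\ln(1/\epsilon)$ tends to $\frac12e^{-2\gamma\tau}$ for $\tau>0$ and to zero for $\tau<0$, with an integrable majorant. The second term of (23) therefore diverges as $\ln(1/\epsilon)$, while the first is nonnegative.

Fix $\epsilon$ small, and add a large constant $\zeta$ to $\eta$. This multiplies both terms of (23), and the right-moving energy of the perfect mirror, by $e^\zeta$. It multiplies the left-moving energy of the perfect mirror by $e^{-\zeta}$. The ratio of the second term of (23) to $P^0_\infty$ can thus be made as large as we please.

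Finally, join this motion to rest at both ends by linear ramps in $\eta$. Let each ramp have duration $R$ and lie at a proper time $R$ from the origin. The ramps add $O(1/R)$ to (24). By (A1) they change $W$ by $O(R^{-2})$ over a range of length $O(R)$, apart from exponentially small terms. For large $R$ the ratio is therefore changed arbitrarily little, which proves the assertion.

## 6. Conclusions

For a dispersive mirror accelerated during a finite time, the totals are given exactly by (14) and (22). At fixed *out* frequency, the amplitudes obey the same $\omega'^{-5}$ law as those of a perfect mirror, but the totals behave very differently. The particle number diverges only through the soft quanta that accompany a net change of velocity. Otherwise it is at most $2\gamma$ times the lag of the mirror's clock. The energy diverges only for velocities so irregular that (21) fails.

We have not found the best constant in (1), and it remains open whether slow oscillations attain it. The trajectory has been prescribed throughout, so recoil is not included.

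## Appendix A: The trajectory and its chords

Put $\Theta=\sup|\eta|$. From (2), for any interval $J$,

$$e^{2L(J)}=\frac1{|J|^2}\iint_{J\times J}\cosh[\eta(\tau')-\eta(\tau'')]\,d\tau'd\tau'',\qquad 0\le L\le\Theta.\tag{A1}$$

In particular $L(J)=0$ unless $J$ meets $[0,T]$.

If $J\subset J'$, the reverse triangle inequality and (A1) give $s(J')\ge s(J)+|J'|-|J|$. With $\theta=|J|/|J'|$, this reads $e^{L(J')}\ge\theta e^{L(J)}+1-\theta\ge e^{\theta L(J)}$. Hence

$$|J|\,L(J)\le|J'|\,L(J').\tag{A2}$$

If $\eta_i=\eta_f=0$, we integrate the inequality $s(J)\le\Delta t=|J|+\int_J(\cosh\eta-1)\,d\tau$ over the position of $J$. For every $r$ this gives

$$\int d\tau\left(e^{L(\tau,\tau-r)}-1\right)\le\delta.\tag{A3}$$

Away from the diagonal,

$$d\mu\equiv\partial_\tau\partial_\sigma\ln s\;d\tau\,d\sigma=\frac12\sum_a\frac{\dot a(\tau)\,\dot a(\sigma)}{(\Delta a)^2}\,d\tau\,d\sigma\tag{A4}$$

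is a positive measure. The same is true with $|r|$ in place of $s$.

Let the two sides of a rectangle $Q$ be disjoint intervals, separated by a gap $J_0$ and spanning an interval $J$. Let $J_1,J_2$ be the unions of the gap with one side or the other. Integration of (A4) gives the cross ratio formula

$$\mu(Q)=\ln\frac{s(J_1)\,s(J_2)}{s(J)\,s(J_0)}.$$

In particular $\mu(Q)\le\ln[s(J_i)/s(J_0)]$ for $i=1,2$.

For each null coordinate, the increments over $J_1$ and $J_2$ have the same sum as those over $J$ and $J_0$. Put $y_a=\ln[\Delta a(J)/\Delta a(J_0)]\ge0$. The inequality of arithmetic and geometric means gives

$$e^{\mu(Q)}\le\cosh\frac{y_u}2\cosh\frac{y_v}2\le\cosh\frac{y_u+y_v}2.$$

Now $(y_u+y_v)/2=\ln[s(J)/s(J_0)]\le L(J)+\ln(|J|/|J_0|)$. Since $\ln\cosh$ has slope at most 1,

$$\mu(Q)\le L(J)+\ln\cosh\ln\frac{|J|}{|J_0|}.\tag{A5}$$

Finally, (A4) gives $|\partial_\tau\partial_\sigma L|\le(e^{4\Theta}-1)/r^2$. We use this for $|r|>2(1+\xi+\xi')$, and (A1) otherwise. With an absolute constant $C_0$,

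$$|\nabla L|\le C_0\,(e^{4\Theta}-1)\,\frac{(1+\xi+\xi')^2}{(1+|r|+\xi+\xi')^2}.$$

Moreover $\nabla L$ vanishes unless the span of its four times meets $[0,T]$. In that case $\varrho=1+|\tau|+|\sigma|\le C(1+|r|+\xi+\xi')$. Averaging over $\xi,\xi'$, we get

$$|M|\le\frac{C_1(e^{4\Theta}-1)}{1+r^2},\qquad|M|\le\frac C{\varrho^2},\tag{A6}$$

where $C_1$ is absolute and $C$ depends on the trajectory.
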